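# Finite renormalized energy forces finitely many vortices: a sharp spectral bound and compactness for $S^1$-valued maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaia and Rivière proved compactness for their renormalized Dirichlet energy $\mathcal E$ among $S^1$-valued maps with a fixed trace in $W^{1,1}\cap H^{1/2}$, assuming that the maps have finitely many singularities. We show that finiteness is automatic, and that compactness holds for every VMO trace and for varying traces bounded in any $W^{1/q,q}$. The key is the inequality $\sum_{j\le Q}(1-s_j)\le\mathcal E/\pi$, where $Q$ counts the singularities and the $s_j$ are the singular values of the commutator of the trace with the Riesz projection. For $H^{1/2}$ and $W^{1,1}$ traces we obtain optimal constants, a description of all finite-energy maps, and quantization of the energy lost in weak limits.

## 1. Introduction

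### Setting

Let $D$ be the unit disc and $\mathbb T=\partial D$, with normalized arc length $\sigma$. For $g\in W^{1,p}(D,S^1)$, $p>1$, there is a unique decomposition
$$-i\bar g\nabla g=\nabla^\perp a+\nabla b,\qquad a\in W^{1,p},\quad \int_Da=0,\quad b\in W^{1,p}_0 .$$
The map $u_g=(g\operatorname{sech}a,\tanh a)\in S^2$ is the inverse stereographic image of $e^ag$. The renormalized energy of [GR] is
$$\mathcal E(g)=\frac14\int_D|\nabla u_g|^2+|\nabla b|^2 .$$
Let $\mathcal A$ be the set of all such $g$, for any $p>1$, with $\mathcal E(g)<\infty$. Let $\mathcal A_\gamma$ consist of those with trace $\gamma$. The topological singularities of $g$ in $D$ are described by $\operatorname{div}(i\bar g\nabla^\perp g)=\Delta a$. The map $g$ is $S^1$-harmonic exactly when $b=0$.

We use the seminorms of $W^{1/q,q}(\mathbb T)$ given by
$$[\gamma]_1=\int|\partial_\theta\gamma|\,d\sigma,\qquad [\gamma]_q^q=\iint\frac{|\gamma(x)-\gamma(y)|^q}{|x-y|^2}\,d\sigma\, d\sigma\quad(1<q<\infty).$$
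Thus $[\gamma]_2^2=\sum|n||\hat\gamma(n)|^2$. The bilinear pairing $\langle f,\eta\rangle$ extends $\int f\eta\,d\sigma$.

### Previous results

To my knowledge, the best previous results are those of Gaia and Rivière [GR], quoted with the numbering of the arXiv version.

* **Compactness (Theorem 1b).** Fix $\gamma\in W^{1,1}\cap H^{1/2}$. Maps in $\mathcal A_\gamma$ of bounded energy, *assumed* to have finitely many singularities in $\overline D$, have a subsequence converging weakly to a map of the same kind.
* **Counting (Theorem 2 and its proof).** Suppose $\gamma\in W^{1,1}$, the number $Q$ of singularities is *assumed* finite, and either $\gamma\in H^{1/2}$ or no singularity lies on $\mathbb T$. Then $Q\le\mathcal E/\pi+3[\gamma]_1$.

In Remark 2 they conjecture that finiteness is automatic for $W^{1,1}$ traces, and suggest that it may fail for $H^{1/2}$ traces. Their Open Problems 1–3 ask whether $H^{1/2}$ traces have finite-energy extensions, whether these can have infinitely many singularities, whether the energy is stable, and whether the counting estimate holds with $W^{1,1}$ or $H^{1/2}$ alone. Gaia [G] later used a holomorphic function, smooth on $\overline D$ and with infinitely many zeros, to construct an $S^1$-harmonic map with infinitely many singularities. So some condition on the trace is needed.

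### New results

For every $g\in\mathcal A$ the function $F=e^{a-ib}g$ is meromorphic in $D$ (Lemma 1). The interior singularities are its zeros and poles. Let $N(g)\le\infty$ be their total number, with multiplicity. In particular, the assumption of isolated singularities in the interior compactness result [GR, Theorem 1a] is superfluous.

Write $\mathcal H^s$ for the Hardy spaces and $P$ for the orthogonal projection of $L^2(\sigma)$ onto $\mathcal H^2$. For measurable $\gamma:\mathbb T\to S^1$ let
$$s_j(\gamma)=\inf\{\|[P,\gamma]-K\|:\operatorname{rank}K<j\}\in[0,1],\qquad s_\infty(\gamma)=\lim_js_j(\gamma).$$
Call $\gamma$ **Fredholm** if $s_\infty(\gamma)<1$. Every $\gamma\in\mathrm{VMO}$ is Fredholm, with $s_\infty=0$. This covers continuous maps and all the spaces $W^{1/q,q}$. More generally, $\gamma_1e^{iu}$ is Fredholm if $\gamma_1\in\mathrm{VMO}$ and $\|u\|_\infty=\alpha<\pi/2$, because $\|[P,e^{iu}]\|\le\|e^{iu}-\cos\alpha\|_\infty\le\sin\alpha$.

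A Fredholm $\gamma$ has a unique representation (Lemma 2)
$$\gamma=z^dh/|h|,\qquad d\in\mathbb Z,\quad h^{\pm1}\in\mathcal H^1,\quad|h(0)|=1.\tag{1}$$
For $\xi\in\overline D$ put
$$e_\xi(z)=e^{(1-|\xi|^2)/2}(z-\xi)(1-\bar\xi z).$$
Then $e_\xi/z\ge0$ on $\mathbb T$, and $\int_D\log|e_\xi|=0$.

**Theorem A (finiteness).** *Let $g\in\mathcal A_\gamma$.*

1. *With no assumption on $\gamma$, we have $\sum_{j=1}^{N(g)}(1-s_j(\gamma))\le\mathcal E(g)/\pi$.*
2. *If $\gamma$ is Fredholm, there is a unique finitely supported $m:\overline D\to\mathbb Z$ with $\sum m_\xi=d$ such that*
$$g=e^{ib}\frac F{|F|},\qquad F=h\prod_\xi e_\xi^{m_\xi}.\tag{2}$$
*The number $Q(g)=\sum|m_\xi|$ of singularities in $\overline D$ satisfies*
$$\sum_{j=1}^{Q(g)}\bigl(1-s_j(\gamma)\bigr)\le\frac{\mathcal E(g)}\pi.\tag{3}$$

For $\gamma\in W^{1,1}$, the degrees of [GR, Definition 2] are $m_\xi$ in $D$ and $2m_\xi$ on $\mathbb T$; see Section 4.

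**Theorem B (sharp counting).** *Let $1\le q<\infty$, $\gamma\in W^{1/q,q}$, $g\in\mathcal A_\gamma$ and $Q=Q(g)$. Then*
$$Q\le\frac{\mathcal E(g)}\pi+C_q[\gamma]_q\,Q^{1-1/q},\qquad\text{and hence}\qquad Q\le\frac q\pi\mathcal E(g)+C_q^q[\gamma]_q^q.\tag{4}$$
*One can take $C_1=C_2=1$. In the first inequality these two constants are optimal. For every $q$, so are the coefficient $1/\pi$ and the exponent $1-1/q$.*

**Theorem C (all finite-energy extensions).** *Let $\gamma\in W^{1,1}$ or $\gamma\in H^{1/2}$. Then $\mathcal A_\gamma$ is exactly the set of maps (2), with arbitrary real $b\in W^{1,2}_0$ and arbitrary finitely supported $m$ of sum $\deg\gamma$. When $b=0$,*
$$\frac{\mathcal E(g)}\pi=Q(g)+\langle-i\partial_\theta\gamma,\ \bar\gamma\tanh a\rangle.\tag{5}$$
*For $\gamma\in H^{1/2}$ we have $\inf_{\mathcal A_\gamma}\mathcal E\le4\pi[\gamma]_2^2$.*

Put $p(q)=2$ for $q\le2$, and $p(q)=q/(q-1)$ for $q>2$.

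**Theorem D (compactness).** *Let $g_k\in\mathcal A$ have bounded energy and traces $\gamma_k$. Assume one of the following:*

* *(F) all the $\gamma_k$ equal one Fredholm map;*
* *(S$_q$) $\sup_k[\gamma_k]_q<\infty$, for some $1\le q<\infty$.*

*Then $\sup_k Q(g_k)<\infty$, and along a subsequence the following hold.*

1. *For some $p>1$, $g_k\rightharpoonup g$ in $W^{1,p}(D)$, where $g\in\mathcal A$, $N(g)<\infty$ and $\mathcal E(g)\le\liminf\mathcal E(g_k)$. Under (F), or (S$_q$) with $q>1$, the limit has finitely many singularities in $\overline D$.*
2. *Under (S$_q$), $\nabla g_k\to\nabla g$ weakly-$*$ in $L^{p(q),\infty}(D)$, and*
$$\|\nabla g_k\|_{L^{p(q),\infty}(D)}\le C(q)\bigl(1+\mathcal E(g_k)+[\gamma_k]_q^q\bigr).$$
3. *If the $g_k$ are $S^1$-harmonic and $\gamma_k$ converges strongly in $W^{1,1}$ or $H^{1/2}$, then*
$$\sum m^k_\xi\delta_\xi\rightharpoonup\sum m_\xi\delta_\xi\ \text{ on }\overline D,\qquad\mathcal E(g_k)-\pi Q(g_k)\to\mathcal E(g)-\pi Q(g).$$
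*Thus exactly $2\pi$ is lost for each pair of opposite unit singularities that annihilate, and no other energy is lost.*

**Corollary E.** *If $\gamma$ is Fredholm and $\mathcal A_\gamma\neq\emptyset$, then $\mathcal E$ attains its minimum over all of $\mathcal A_\gamma$. This applies to every $\gamma\in H^{1/2}$. Minimizers are $S^1$-harmonic and have finitely many singularities in $\overline D$.*

These results prove the conjecture in [GR, Remark 2], exclude the suggested $H^{1/2}$ counterexample, and answer Open Problems 1–3 there. Section 6 shows that finiteness fails for traces in $B^{1/q}_{q,\infty}$. It also shows that minimizers with smooth data of degree zero can have arbitrarily many singularities.

### Standard facts

Put $P_-=I-P$, and let $T_\psi=P\psi|_{\mathcal H^2}$ be the Toeplitz operator with symbol $\psi$. Besides basic Hardy space theory [Ga], we use the following.

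* **Lifting** [BN, BBM1, BM]. Every $\gamma\in\mathrm{VMO}(\mathbb T,S^1)$ equals $z^de^{i\varphi}$, with $d=\deg\gamma$ and real $\varphi\in\mathrm{VMO}$. If $\gamma\in W^{1/q,q}$, then $\varphi\in W^{1/q,q}$, and mollifying $\varphi$ approximates $\gamma$ in $W^{1/q,q}$. On $H^{1/2}$ we have $d=\sum n|\hat\gamma(n)|^2$.
* **Commutators** (Hartman, Sarason, Peller; see [P]). For bounded $\gamma\in\mathrm{VMO}$, the operator $[P,\gamma]$ is compact. For $1<q<\infty$, $(\sum s_j(\gamma)^q)^{1/q}\le C_q[\gamma]_q$.
* **Coburn's lemma** [P]. A Fredholm Toeplitz operator of index zero is invertible.
* **Hélein's theorem** [H]. A map $u\in W^{1,2}(D,S^2)$ with $\operatorname{div}(u\times\nabla u)=0$ is smooth.

## 2. Preliminaries

For meromorphic $F\not\equiv0$ and $a=\log|F|$, put
$$E_0(F)=2\int_D\frac{|F'|^2}{(1+|F|^2)^2}=\frac12\int_D\operatorname{sech}^2a\,|\nabla a|^2 .$$

**Lemma 1.** *If $g\in\mathcal A_\gamma$, then $F=e^{a-ib}g$ is meromorphic, $F/|F|$ has radial limit $\gamma$ a.e., and*
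$$\mathcal E(g)=E_0(F)+\frac14\int_D(1+\operatorname{sech}^2a)|\nabla b|^2.\tag{6}$$
*Conversely, let $F$ be meromorphic with $F'/F\in L^p(D)$ for some $p\in(1,2)$, $\int_D\log|F|=0$ and $E_0(F)<\infty$. Let $b\in W^{1,2}_0$ be real. Then $e^{ib}F/|F|\in\mathcal A$, with potentials $\log|F|$ and $b$.*

*Proof.* As in [GR, Lemmas 1–2], we have
$$|\nabla u_g|^2=\operatorname{sech}^2a\,\bigl(|\nabla a|^2+|\nabla^\perp a+\nabla b|^2\bigr).$$
Hence $\tanh a\in W^{1,2}$. Since $b\in W^{1,2}_0$, the cross term $\int\nabla^\perp\tanh a\cdot\nabla b$ vanishes. This gives (6).

Let $\tilde g=e^{-ib}g$ and $u=(\tilde g\operatorname{sech}a,\tanh a)\in W^{1,2}(D,S^2)$. Since $\nabla\tilde g=i\tilde g\nabla^\perp a$,
$$\partial_1u=\partial_1a\,U-\partial_2a\,V,\qquad\partial_2u=\partial_2a\,U+\partial_1a\,V,$$
where $U=\operatorname{sech}a\,(-\tilde g\tanh a,\operatorname{sech}a)$ and $V=\operatorname{sech}a\,(i\tilde g,0)$. We have $u\times U=-V$ and $u\times V=U$. Therefore $u\times\nabla u=\nabla^\perp u$ is divergence free, and $u$ is smooth.

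The two stereographic coordinates $F$ and $1/F$ of $u$ satisfy the Cauchy–Riemann equations a.e. So $F$ is meromorphic. It is not identically $0$ or $\infty$, because $a$ is finite a.e. The Sobolev map $\tilde g=F/|F|$ converges to its trace $\gamma$ along almost every radius.

For the converse, $\log|F|$ and $F/|F|$ lie in $W^{1,p}$. The Cauchy–Riemann equations identify the potentials, and the same computation gives (6). ∎

The next lemma is part of the classical Devinatz–Widom theory. We include a proof.

**Lemma 2.** *A Fredholm $\gamma$ has a unique representation (1). If $\gamma=z^de^{i\varphi}$ with $\varphi\in\mathrm{VMO}$, then $h=e^G$, where $G=i\hat\varphi(0)+2i\sum_{n\ge1}\hat\varphi(n)z^n$.*

*Proof.* The number $s_\infty$ is the essential norm of $[P,\gamma]$. Up to sign, the two nonzero blocks of this commutator are $P_-\gamma P$ and $P\gamma P_-$. Hence $I-T_\gamma^*T_\gamma$ and $I-T_\gamma T_\gamma^*$ have essential norm less than $1$, and $T_\gamma$ is Fredholm. With $d=-\operatorname{ind}T_\gamma$ and $\psi=z^{-d}\gamma$, the operator $T_\psi$ is invertible.

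Solve $T_\psi x=1$ and $T_{\bar\psi}y=1$. Then $\psi x=\bar x_1$ and $\bar\psi y=\bar y_1$, where $x_1,y_1\in\mathcal H^2$ equal $1$ at the origin. The function $xy=\overline{x_1y_1}$ lies in $\mathcal H^1\cap\overline{\mathcal H^1}$, so it is the constant $1$. Thus $x$ and $x_1$ are outer. They have the same modulus on $\mathbb T$, so $x_1=cx$ with $|c|=1$. Take $h=\bar c\,y^2/|y(0)|^2$.

Suppose $(d,h)$ and $(d_1,h_1)$ both satisfy (1), with $d\ge d_1$. Then $k=\sqrt{h/h_1}\in\mathcal H^1$ and $z^{d-d_1}k=\bar k$ on $\mathbb T$. This forces $k$ to be a real constant and $d=d_1$. The normalization gives $h=h_1$.

If $\varphi\in\mathrm{VMO}$, its conjugate function is in VMO. The John–Nirenberg inequality then gives $e^{\pm G}\in\mathcal H^1$. Also $\operatorname{Im}G=\varphi$ on $\mathbb T$, so $e^G$ satisfies (1). ∎

We also need a classical link between arguments of $\mathcal H^1$ functions and Toeplitz kernels. It belongs to the theory developed by Nakazi and Hayashi; see the survey [CP]. The degree of an inner function is its number of zeros if it is a finite Blaschke product, and $\infty$ otherwise.

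**Lemma 3.** *If $0\ne Y\in\mathcal H^1$ has inner factor $J$, then $\dim\ker T_{\bar Y/|Y|}\ge\deg J$.*

*Proof.* Write $Y=Jo^2$ with $o\in\mathcal H^2$ outer, so that $\bar Y/|Y|=\bar J\bar o/o$. The space $\mathcal H^2\ominus J\mathcal H^2$ has dimension $\deg J$. Its bounded elements are dense, since they include its reproducing kernels. For each bounded element $k$,
$$(\bar Y/|Y|)\,ok=\bar o\,\bar Jk\in\overline{z\mathcal H^2}.$$
So $ok$ lies in the kernel. ∎

## 3. Proof of Theorem A

We first lift $F$ to a holomorphic disc in $\mathbb C^2$ with boundary on the unit sphere. Pairs of this kind also occur in the factorization of $SU(2)$ loops [Pi].

**Lemma 4.** *If $F\not\equiv0$ is meromorphic and $E_0(F)<\infty$, then $F=A/B$ with $A,B\in\mathcal H^\infty$ and*
$$|A|^2+|B|^2=1\ \text{ a.e. on }\mathbb T,\qquad[A]_2^2+[B]_2^2\le\frac{E_0(F)}{2\pi}.$$

*Proof.* Write $F=A^0/B^0$, where $A^0,B^0$ are holomorphic with no common zero. Fix $r<1$. On $D_r=\{|z|<r\}$ choose a holomorphic $\psi_r$ whose real part equals $\frac12\log(|A^0|^2+|B^0|^2)$ on $\partial D_r$.

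The map $W_r=e^{-\psi_r}(A^0,B^0)$ has $|W_r|=1$ on $\partial D_r$, and hence $|W_r|\le1$ inside. The normal derivatives of $|W_r|^2$ and $\log|W_r|^2$ agree on $\partial D_r$. Therefore
$$4\int_{D_r}|W_r'|^2=\int_{D_r}\Delta|W_r|^2=\int_{D_r}\Delta\log|W_r|^2=4\int_{D_r}\frac{|F'|^2}{(1+|F|^2)^2}\le2E_0(F).$$
Along a sequence $r\to1$, the maps $W_r(r\,\cdot)$ converge to some $W=(A,B)$ locally uniformly, weakly in $W^{1,2}(D)$, and strongly in $L^2(\mathbb T)$. Thus $|W|=1$ a.e. on $\mathbb T$ and $AB^0=BA^0$, which gives $F=A/B$. Finally,
$$\pi([A]_2^2+[B]_2^2)=\int_D|W'|^2\le E_0(F)/2.\qquad∎$$

Fix $g\in\mathcal A_\gamma$ and take $A,B$ from Lemma 4. Their boundary values are nonzero a.e. Define
$$L=\frac{AB}{|AB|}\quad\text{on }\mathbb T.$$
Since $\gamma=A\bar B/|AB|$, we have
$$\bar LA=\gamma\bar A,\qquad\gamma\bar LB=\bar B.\tag{7}$$

**Proposition 5.** *If $n\le\dim\ker T_{\bar L}$ is finite, then $\sum_{j=1}^n(1-s_j(\gamma))\le E_0(F)/\pi$.*

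*Proof.* Let $k_1,\dots,k_n$ be orthonormal in $\ker T_{\bar L}$. The functions $\ell_j=\bar Lk_j$ are then orthonormal in $(\mathcal H^2)^\perp$. Put
$$x_j=\bar Ak_j,\qquad y_j=B\ell_j .$$
Because $|A|^2+|B|^2=1$, the pairs $(x_j,y_j)$ are orthonormal in $L^2\oplus L^2$. By (7), $\gamma x_j=A\ell_j$ and $\gamma y_j=\bar Bk_j$.

The self-adjoint operator $K=P-\bar\gamma P\gamma=-\bar\gamma[P,\gamma]$ has singular values $s_j(\gamma)$. Its quadratic form is $(Kx,x)=\|Px\|^2-\|P\gamma x\|^2$. Hence
$$\begin{aligned}(Kx_j,x_j)-(Ky_j,y_j)&=\|P\bar Ak_j\|^2+\|P\bar Bk_j\|^2-\|PA\ell_j\|^2-\|PB\ell_j\|^2\\&=1-\|P_-\bar Ak_j\|^2-\|P_-\bar Bk_j\|^2-\|PA\ell_j\|^2-\|PB\ell_j\|^2.\end{aligned}$$
In the Fourier basis one sees that $P_-\bar AP$ and its adjoint $PAP_-$ have squared Hilbert–Schmidt norm $[A]_2^2$. The same holds for $B$. Summing over $j$ gives
$$\sum_{j=1}^n\bigl((Kx_j,x_j)-(Ky_j,y_j)\bigr)\ge n-2[A]_2^2-2[B]_2^2\ge n-\frac{E_0(F)}\pi .$$

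The left side is the trace of the compression of $K\oplus(-K)$ to an $n$-dimensional subspace. Let $K_\pm$ be the positive and negative parts of $K$. Then $K\oplus(-K)\le K_+\oplus K_-$, and the latter operator has the same singular values as $K$. Compression does not increase singular values, so the trace is at most $\sum_{j\le n}s_j(\gamma)$. ∎

**Proof of Theorem A(1).** Zeros of $F$ are zeros of $A$, and poles of $F$ are zeros of $B$, with at least the same multiplicities. Lemma 3 with $Y=AB$ gives $N(g)\le\dim\ker T_{\bar L}$. Now apply Proposition 5 and (6). ∎

**Proof of Theorem A(2).** Since $s_\infty<1$, Proposition 5 shows that $\kappa=\dim\ker T_{\bar L}$ is finite.

*Step 1: the function $\rho=z^{-d}F/h$ is rational.* Its boundary values are positive a.e. With $\nu=|d|$, put
$$X_\pm=z^\nu A\pm iz^{\nu+d}hB=z^{\nu+d}hB\,(\rho\pm i)\in\mathcal H^1,$$
$$Y=\frac{X_+X_-}h=z^{2\nu}\frac{A^2}h+z^{2\nu+2d}hB^2\in\mathcal H^1.$$
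We also have $Y=z^{2\nu+d}AB(\rho+1/\rho)$. So $Y\neq0$, and $Y/|Y|=z^{2\nu+d}L$ on $\mathbb T$. The operator $T_{\bar Y/|Y|}=T_{\bar z}^{2\nu+d}T_{\bar L}$ has kernel of dimension at most $2\nu+d+\kappa$. By Lemma 3, the inner factor of $Y$ is a finite Blaschke product.

Since $h$ is outer, the inner factors of $X_\pm$ are finite Blaschke products too. Moreover $|X_+|=|X_-|$ on $\mathbb T$, because $\rho$ is real there. So their outer factors agree up to a constant. Thus $(\rho+i)/(\rho-i)=X_+/X_-$ is rational, and so is $\rho$.

*Step 2: factorization.* The zeros and poles of a rational function that is nonnegative on $\mathbb T$ are symmetric under $z\mapsto1/\bar z$, and have even order on $\mathbb T$. Hence
$$\rho=c\prod_{\xi\in\overline D\setminus\{0\}}(e_\xi/z)^{m_\xi},\qquad c>0.$$
With $m_0=d-\sum_{\xi\ne0}m_\xi$ we obtain $F=ch\prod e_\xi^{m_\xi}$. The functions $\log|F|$, $\log|h|$ and $\log|e_\xi|$ have mean zero on $D$, so $c=1$. The orders of the rational function $F/h$ determine $m$.

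*Step 3: $Q(g)\le\kappa$.* The polynomials $R_\pm=\prod_{\pm m_\xi>0}e_\xi^{|m_\xi|}$ have no common zero in $\overline D$. The function $B_1=B/R_-$ is in the Smirnov class, since $B$ is divisible by the inner factor of $R_-$. We have $A=hR_+B_1$. On $\mathbb T$ this gives, for some $c_1>0$,
$$1=|B_1|^2\bigl(|hR_+|^2+|R_-|^2\bigr)\ge c_1|B_1|^2\min(|h|^2,1).$$
Thus $|hB_1^2|\le c_1^{-1}\max(|h|,|h|^{-1})\in L^1(\mathbb T)$. By Smirnov's theorem,
$$Z=z^{Q(g)}hB_1^2\in\mathcal H^1.$$
Now $AB=hB_1^2R_+R_-$, and $R_+R_-/z^{Q(g)}>0$ a.e. on $\mathbb T$. Hence $Z/|Z|=L$. Lemma 3 gives $Q(g)\le\kappa$, and Proposition 5 gives (3). ∎

## 4. Proofs of Theorems B and C

Write $\gamma=z^de^{i\varphi}$ and $h=e^G$ as in Lemma 2. Then $\Phi=\operatorname{Im}G$ is the harmonic extension of $\varphi$, and
$$G'(z)=2\langle d+\varphi',\eta_z\rangle,\qquad\eta_z(\zeta)=\frac{\bar\zeta}{1-z\bar\zeta},\qquad|\eta_z(\zeta)|\le\frac1{|z-\zeta|}\quad(\zeta\in\overline D).\tag{8}$$
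For $\gamma\in W^{1,1}$, Minkowski's inequality in the normable space $L^{2,\infty}$ gives $\|G'\|_{L^{2,\infty}}\le C[\gamma]_1$. For $\gamma\in H^{1/2}$ we have $G'\in L^2$.

In both cases,
$$\langle d+\varphi',\eta\rangle=\langle-i\partial_\theta\gamma,\bar\gamma\eta\rangle\qquad(\eta\in H^{1/2}\cap L^\infty).\tag{9}$$
This is immediate in $W^{1,1}$. In $H^{1/2}$, mollify $\varphi$ to obtain smooth maps $\gamma_n$. Then $\partial_\theta\gamma_n$ converges strongly in $H^{-1/2}$ and $\bar\gamma_n\eta$ converges weakly in $H^{1/2}$, so (9) passes to the limit.

**Proof of Theorem C.** By Theorem A, every element of $\mathcal A_\gamma$ has the form (2). Conversely, take any $F=h\prod e_\xi^{m_\xi}$ with $\sum m_\xi=d$. Then $F'/F\in L^{2,\infty}$, the function $a=\log|F|$ has mean zero, and $F/|F|$ has radial limit $\gamma$. By Lemma 1, it remains to show that $E_0(F)$ is finite and to compute it.

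Let $Q=\sum|m_\xi|$, and let $\tau=\tanh a$, which is smooth in $D$. Let $E(r)$ be the integral defining $E_0(F)$, restricted to $D_r$. Away from the zeros and poles,
$$\operatorname{div}(\tau\nabla a)=\operatorname{sech}^2a\,|\nabla a|^2.$$
The flux of $\tau\nabla a$ out of a shrinking circle around an interior point $\xi$ tends to $-2\pi|m_\xi|$. So for $r$ close to $1$,
$$\frac{E(r)}\pi=\sum_{|\xi|<1}|m_\xi|+\int_{\mathbb T}(\tau\,r\partial_ra)(r\zeta)\,d\sigma(\zeta).$$

If $|\xi|<1$, then $r\partial_r\log|e_\xi|=\partial_\theta\arg e_\xi\to1$ uniformly as $r\to1$. If $|\xi|=1$, then $r\partial_r\log|e_\xi|=1-\mathcal P_\xi$, where $\mathcal P_\xi(z)=(1-|z|^2)/|z-\xi|^2$ is the Poisson kernel. Therefore
$$r\partial_ra=d+\partial_\theta\Phi-\sum_{|\xi|=1}m_\xi\mathcal P_\xi+o(1),\tag{10}$$
with a uniform error.

Suppose $|\xi|=1$ and $m_\xi\ne0$, and fix a large $M$. On the arc $\{|z|=r,\ |z-\xi|\le M(1-r)\}$ we have $|e_\xi|\le M^2(1-r)^2$. Also $|h|^{\pm1}\le C/(1-r)$, because $h^{\pm1}\in\mathcal H^1$. So $\tau\to-\operatorname{sign}m_\xi$ uniformly on this arc. The Poisson kernel has mass $O(1/M)$ outside the arc. Letting $r\to1$ and then $M\to\infty$ gives
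$$-m_\xi\int(\tau\mathcal P_\xi)(r\zeta)\,d\sigma\to|m_\xi|.$$
Consequently,
$$\frac{E(r)}\pi=Q+\int_{\mathbb T}\bigl(\tau\,(d+\partial_\theta\Phi)\bigr)(r\zeta)\,d\sigma+o(1).\tag{11}$$

If $\gamma\in W^{1,1}$, then $\partial_\theta\Phi(r\,\cdot)\to\varphi'$ in $L^1$, while $\tau(r\,\cdot)$ converges boundedly a.e. So the right side of (11) converges.

If $\gamma\in H^{1/2}$, we use
$$\int_{\partial D_r}\tau\,d\Phi=\int_{D_r}d\tau\wedge d\Phi,\qquad\int_{D_r}|\nabla\tau|^2\le2E(r).$$
Then (11) gives $E(r)\le C+C\sqrt{E(r)}$. Hence $E_0(F)<\infty$ and $\tau\in W^{1,2}(D)$, and again we may pass to the limit.

In both cases $E_0(F)/\pi=Q+\langle d+\varphi',\tau\rangle$. By (9), this is (5).

Finally, let $\gamma\in H^{1/2}$. The identity
$$|\tau(x)\gamma(x)-\tau(y)\gamma(y)|^2=|\tau(x)-\tau(y)|^2+\tau(x)\tau(y)|\gamma(x)-\gamma(y)|^2$$
gives $[\bar\gamma\tau]_2^2\le[\tau]_2^2+[\gamma]_2^2$. Moreover $[\tau]_2^2\le\frac1{2\pi}\int_D|\nabla\tau|^2\le E_0/\pi$. So (5) implies
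$$\frac{E_0}\pi\le Q+[\gamma]_2\Bigl(\frac{E_0}\pi+[\gamma]_2^2\Bigr)^{1/2}\le Q+[\gamma]_2^2+\frac{E_0}{2\pi}.$$
Choosing $m$ with $Q=|d|\le[\gamma]_2^2$ yields $E_0\le4\pi[\gamma]_2^2$. ∎

**Agreement with the definition in [GR].** For $\gamma\in W^{1,1}$ and $\eta\in C^\infty(\overline D)$, Green's formula and (10) give
$$\int_Di\bar g\nabla^\perp g\cdot\nabla\eta=\int_D\nabla a\cdot\nabla\eta=-i\int_{\mathbb T}\eta\,\bar\gamma\,\partial_\theta\gamma\,d\theta-2\pi\sum_\xi m_\xi\eta(\xi).$$
This is the condition in [GR, Definition 2], with degrees $m_\xi$ in $D$ and $2m_\xi$ on $\mathbb T$.

**Proof of (4).** For $q=1$, use (5), (6) and $|\tanh a|\le1$. For $q>1$, apply (3), Hölder's inequality and Peller's theorem:
$$Q-\frac{\mathcal E(g)}\pi\le\sum_{j\le Q}s_j\le Q^{1-1/q}\Bigl(\sum_js_j^q\Bigr)^{1/q}\le C_q[\gamma]_qQ^{1-1/q}.$$
For $q=2$, the Fourier basis gives $\sum s_j^2=[\gamma]_2^2$, so we may take $C_2=1$. Young's inequality gives the second estimate in (4). Optimality is proved in Section 6. ∎

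## 5. Proof of Theorem D

The next lemma uses the truncated harmonic extension, a device from the lifting estimates of Bourgain, Brezis and Mironescu [BBM2].

**Lemma 6.** *For $1\le q<\infty$ and $\gamma\in W^{1/q,q}$, we have $\|G'\|_{L^{p(q),\infty}(D)}\le C(q)(1+[\gamma]_q^q)$.*

*Proof.* The case $q=1$ was proved after (8). For $1<q<2$ we have $[\gamma]_2^2\le2^{2-q}[\gamma]_q^q$. So assume $q\ge2$. By mollifying $\varphi$ and using Fatou's lemma, we may also assume that $\gamma$ is smooth.

Let $v$ be the harmonic extension of $\gamma$, and let $\delta(\zeta)=1-|\zeta|$. The Poisson integral characterization of $W^{1/q,q}$ (cf. [S, Chapter V]) and Hardy's inequality along radii give
$$\int_D|\nabla v|^q\delta^{q-2}+\int_D(1-|v|)^q\delta^{-2}\le C[\gamma]_q^q.\tag{12}$$
Fix a smooth $\Pi:\mathbb C\to\mathbb C$ with $\Pi(y)=y/|y|$ for $|y|\ge\frac12$. Put $w=\Pi(v)$ and $\omega=\operatorname{Im}(\bar w\,dw)$. The restriction of $\omega$ to $\mathbb T$ is $(d+\varphi')\,d\theta$.

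We have $|\omega|\le C|\nabla v|$. The weight $\delta^{-(q-2)/q}$ lies in $L^{q/(q-2),\infty}$, and is bounded if $q=2$. So Hölder's inequality and (12) give
$$\|\omega\|_{L^{p(q),\infty}}\le C[\gamma]_q.$$
The form $d\omega$ vanishes where $|v|>\frac12$, and $|d\omega|\le C|\nabla v|^2\le C\delta^{-2}$. So (12) also gives
$$\|d\omega\|_{L^1}\le C[\gamma]_q^q.$$

By (8) and Stokes' theorem,
$$\pi G'(z)=\int_D\frac{d\bar\zeta\wedge\omega}{(1-z\bar\zeta)^2}+\int_D\eta_z\,d\omega .$$
The first term is a constant times the Bergman projection of the $d\zeta$-coefficient of $\omega$. This projection is bounded on $L^s$ for $1<s<\infty$, and hence on $L^{p(q),\infty}$ by interpolation. By (8), the second term has $L^{2,\infty}$ norm at most $C\|d\omega\|_{L^1}$. ∎

**Proof of Theorem D.** The numbers $Q(g_k)$ are bounded, by (3) under (F) and by (4) under (S$_q$). From (2),
$$|\nabla g_k|\le|\nabla b_k|+\Bigl|\frac{h_k'}{h_k}\Bigr|+\sum_\xi\frac{2|m^k_\xi|}{|z-\xi|},\qquad\|\nabla b_k\|_{L^2}^2\le4\mathcal E(g_k).$$
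Under (S$_q$), Lemma 6 and (4) now give the bound in (2). Under (F), $h_k=h$ is fixed. Applying the factorization to $g_1$ shows that $h'/h\in L^p$ for some $p\in(1,2)$. In both cases $g_k$ is bounded in some $W^{1,p}$ with $p\in(1,2)$, and so is $a_k$.

Pass to a subsequence such that $g_k\rightharpoonup g$ and $a_k\rightharpoonup a$ in $W^{1,p}$, $b_k\rightharpoonup b$ in $W^{1,2}_0$, and all three converge a.e. The decomposition of $-i\bar g_k\nabla g_k$ passes to the limit, so $a$ and $b$ are the potentials of $g$. The maps $u_{g_k}$ are bounded in $W^{1,2}$ and converge a.e. to $u_g$. Hence $\mathcal E(g)\le\liminf\mathcal E(g_k)$.

Since $\Delta a_k\to\Delta a$ in distributions, $N(g)\le\liminf N(g_k)<\infty$. The trace $\gamma$ of $g$ is the $L^1$ limit of $\gamma_k$. Under (F) it is Fredholm. Under (S$_q$) with $q>1$ it lies in $W^{1/q,q}$ by Fatou's lemma. In these cases Theorem A(2) applies to $g$. Weak-$*$ convergence follows from the gradient bound. This proves assertions (1) and (2).

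For assertion (3), we have $b_k=b=0$. The functions $\tau_k=\tanh a_k$ converge weakly in $W^{1,2}$ to $\tau=\tanh a$. Their traces are bounded by $1$, and converge weakly in $H^{1/2}$ and strongly in $L^2$.

* In the $W^{1,1}$ case, $\bar\gamma_k\partial_\theta\gamma_k\to\bar\gamma\partial_\theta\gamma$ in $L^1$.
* In the $H^{1/2}$ case, $\partial_\theta\gamma_k\to\partial_\theta\gamma$ in $H^{-1/2}$, and $\bar\gamma_k\tau_k\rightharpoonup\bar\gamma\tau$ in $H^{1/2}$.

In either case the pairing in (5) converges. Thus $\mathcal E(g_k)-\pi Q(g_k)\to\mathcal E(g)-\pi Q(g)$.

By (8) and (9), $G_k'\to G'$ locally uniformly. Along a further subsequence, the boundedly many singularities, listed with sign and multiplicity, converge in $\overline D$. Let $\sum\tilde m_\xi\delta_\xi$ be the limit measure. Passing to the limit in $2\partial_za_k=F_k'/F_k$ gives
$$\frac{F'}F=G'+\sum_\xi\tilde m_\xi\frac{e_\xi'}{e_\xi}.$$
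Comparing residues of the rational function $F'/F-G'$ shows that $\tilde m=m$. ∎

**Proof of Corollary E.** Apply Theorem D to a minimizing sequence. By (6), a minimizer has $b=0$. Theorem A gives finiteness, and Theorem C shows that $\mathcal A_\gamma\ne\emptyset$ for $\gamma\in H^{1/2}$. ∎

## 6. Sharpness

### 6.1. The coefficient $1/\pi$, the exponent, and $C_1$

For integers $n,l\ge1$ and $0\le t\le1$, take $b=0$ and
$$F(z)=e^{-tz^n}\Bigl(-\frac{(1+z^n)^2}{(1-z^n)^2}\Bigr)^l.$$
Then $\gamma=e^{-it\sin n\theta}$ and $Q=2nl$. With $c=\cos n\theta$, we have $a=l\log\frac{1+c}{1-c}-tc$ on $\mathbb T$. This has the sign of $c$, and $|a|\ge(2l-1)|c|$. By (5),
$$Q-\frac{\mathcal E}\pi=tn\int|c|\tanh|a|\,d\sigma .$$

* For $t=0$, equality holds in (3) and in the first inequality of (4). So $1/\pi$ is optimal.
* As $l\to\infty$, the right side tends to $[\gamma]_1$. So $C_1=1$ is optimal.
* For $l=1$, the right side is at least $c_0tn$, with $c_0>0$ absolute. On the other hand $[\gamma]_q^q\le C(q)\,t^qn$, since $|\gamma(x)-\gamma(y)|\le t\min(2,n|x-y|)$. Thus $Q-\mathcal E/\pi\ge c(q)[\gamma]_qQ^{1-1/q}$ for all $n$ and $t$. So the exponent is optimal.

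### 6.2. The constant $C_2$

For $0<\xi<1$ put $\beta=(z-\xi)/(1-\xi z)$, $\lambda=-\log(1-\xi^2)$ and $\epsilon=\lambda^{-2/3}$. Take $b=0$ and
$$F=e^{(1-\xi^2)/2}\,\beta\,(1-\xi z)^\epsilon=e_\xi\,(1-\xi z)^{\epsilon-2}.$$
Then $Q=1$. Since $[\beta]_2=1$ and $[\arg(1-\xi z)]_2^2=\lambda/2$, we have
$$[\gamma]_2\le1+\epsilon\sqrt{\lambda/2}\to1\qquad(\xi\to1).$$
Also
$$\frac{|F'|}{1+|F|^2}\le2|\beta'||1-\xi z|^\epsilon+\frac{\epsilon\xi}{|1-\xi z|}.$$
The squared $L^2$ norm of the second term is $\pi\epsilon^2\lambda\to0$. After the substitution $w=\beta(z)$, that of the first term is
$$4e^{-2\epsilon\lambda}\int_D|1+\xi w|^{-2\epsilon}\to0.$$
Hence $\mathcal E\to0$, which forces $C_2\ge1$. This completes the proof of Theorem B.

### 6.3. The regularity threshold

The following is a variant of the construction in [G]. Let $\xi_j=1-2^{-j}$ and $\beta_j=(\xi_j-z)/(1-\xi_jz)$. Put
$$F=c\,(1-z)^2\prod_{j\ge1}\beta_j,$$
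with $c>0$ chosen so that $\log|F|$ has mean zero.

Since $|1-\xi_jz|\ge\frac13(2^{-j}+|1-z|)$, we have $\sum|\beta_j'|\le C/|1-z|$. So $F'$ is bounded, and $E_0(F)<\infty$. Moreover,
$$|\beta_j'/\beta_j|\le2\min\bigl(|z-\xi_j|^{-1},\,2^{-j}|z-\xi_j|^{-2}\bigr).$$
For $1<p<2$ this has $L^p$ norm $O(2^{-j(2/p-1)})$, so $F'/F\in L^p$. By Lemma 1, $F/|F|\in\mathcal A$, and this map has infinitely many singularities.

Its trace is smooth away from $1$, with $|\partial_\theta\gamma|\le C/|1-z|$. Hence $\|\gamma(e^{it}\cdot)-\gamma\|_{L^q}^q\le C(q)|t|$ for every $1<q<\infty$. That is, $\gamma\in B^{1/q}_{q,\infty}$, and so $\gamma\in W^{s,q}$ whenever $sq<1$.

For $r<\infty$ we have $B^{1/q}_{q,r}\subset\mathrm{VMO}$. Therefore, for $1<q<\infty$, *finite energy and a trace in $B^{1/q}_{q,r}$ force finitely many singularities if and only if $r<\infty$.*

### 6.4. The degree does not bound the singularities of minimizers

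Remark 3 of [GR] asks whether minimizers have only singularities of degree $+1$, and exactly $\deg\gamma$ of them. Both answers are negative.

**Proposition 7.** *Let $\gamma_n=\exp(in^{-1/4}\sin n\theta)$, and let $g_n$ minimize $\mathcal E$ in $\mathcal A_{\gamma_n}$. Then $Q(g_n)\to\infty$, although $\deg\gamma_n=0$ and $\gamma_n\to1$ uniformly.*

*Proof.* Here $h_n=\exp(n^{-1/4}z^n)$, and $\int_D|h_n'/h_n|^2=\pi\sqrt n$. The probability measures with densities $|h_n'/h_n|^2/(\pi\sqrt n)$ converge weakly to $\sigma$. For $R=\prod e_\xi^{m_\xi}$ with $\sum m_\xi=0$, put
$$\Lambda(R)=\int_{\mathbb T}\operatorname{sech}^2(\log|R|)\,d\sigma>0.$$

Consider such products $R_n$ with $\sum|m^n_\xi|$ bounded. Along a subsequence they converge to a product $R$ of the same kind, locally uniformly on $\overline D$ minus a finite set. By (5) with $\gamma=1$, the energies $E_0(R_n)=\pi\sum|m^n_\xi|$ are bounded. Also $\log|h_n|\to0$ uniformly. The triangle inequality in $L^2$ therefore gives
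$$\sqrt{2E_0(h_nR_n)}=(1+o(1))\Bigl\|\operatorname{sech}(\log|R_n|)\,\frac{h_n'}{h_n}\Bigr\|_{L^2}+O(1).$$
It follows that $2E_0(h_nR_n)/(\pi\sqrt n)\to\Lambda(R)$.

Suppose $Q(g_n)$ is bounded along a subsequence. Apply this limit to the minimizers, and to the competitors $h_n(e_{-1}/e_1)^l$ with $l$ fixed. Minimality gives
$$0<\Lambda(R)\le\Lambda\bigl((e_{-1}/e_1)^l\bigr)\qquad\text{for all }l.$$
The right side tends to $0$ as $l\to\infty$, by dominated convergence. This is a contradiction. ∎
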